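\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}\nc{\on}{\operatorname}
\nc{\ad}{\on{ad}}\nc{\Ad}{\on{Ad}}\nc{\End}{\on{End}}\nc{\Hom}{\on{Hom}}
\nc{\Rep}{\on{Rep}}\nc{\Tr}{\on{Tr}}\nc{\rk}{\on{rk}}
\nc{\CC}{\mathbb C}\nc{\ZZ}{\mathbb Z}
\nc{\cA}{\mathcal A}\nc{\cB}{\mathcal B}\nc{\cE}{\mathcal E}
\nc{\cH}{\mathcal H}\nc{\cO}{\mathcal O}\nc{\cW}{\mathcal W}
\nc{\fg}{\mathfrak g}\nc{\fk}{\mathfrak k}\nc{\fh}{\mathfrak h}
\nc{\fl}{\mathfrak l}\nc{\fm}{\mathfrak m}\nc{\fn}{\mathfrak n}
\nc{\fp}{\mathfrak p}\nc{\fq}{\mathfrak q}\nc{\fr}{\mathfrak r}
\nc{\fs}{\mathfrak s}\nc{\ft}{\mathfrak t}\nc{\fu}{\mathfrak u}
\nc{\fv}{\mathfrak v}\nc{\fz}{\mathfrak z}
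\nc{\la}{\lambda}\nc{\pa}{\partial}\nc{\lto}{\rightsquigarrow}

\begin{document}

\title[Compact Poisson homogeneous spaces and ergodic actions]
{Compact Poisson homogeneous spaces \\ and ergodic actions of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the $C^*$-algebraic quantization problem for the Poisson
homogeneous spaces of a compact semisimple group $K$ with its standard
Poisson-Lie structure: each of them is the classical limit of ergodic
actions of the quantum groups $K_q$. We then prove that these actions
can be chosen to have the classical multiplicities if and only if the
isotropy algebra is maximal compact in Drinfeld's Lagrangian subalgebra.
\end{abstract}

\maketitle

\section*{Introduction}

Drinfeld showed in \cite{Dr} that a Poisson homogeneous space of a
Poisson-Lie group is encoded by a Lagrangian subalgebra $\fl$ of the
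double. Enriquez and Kosmann-Schwarzbach \cite{EKS} proved that a
suitable quasi-Hopf quantization of $\fl$, when it exists, yields a flat
equivariant deformation of the space, and they worked out an example
related to quantum spheres. Their deformations are formal. The spheres
of Podle\'s \cite{Po} are $C^*$-algebras, on which a compact quantum group
acts ergodically at a numerical value of $q$. The problem suggested by
this example is to obtain every Poisson homogeneous space $K/H$ of a
compact group as a limit of ergodic actions of $K_q$.

Quantizations of this kind are known for spheres \cite{Sh} and for
quotients by Poisson-Lie subgroups \cite{NT2}. Ergodic actions attached
to flag manifolds were constructed in \cite{DC,Ho}, and module
$C^*$-categories attached to symmetric spaces in \cite{DNTY1}. There is
also a known restriction. For $SU(n)$, Hoshino \cite{Ho} classified the
module $C^*$-categories with the fusion rules of a flag manifold, and
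found that they correspond only to the Poisson structures which vanish
at some point.

In this paper, we show that every Poisson homogeneous space of a compact
semisimple group, with its standard Poisson-Lie structure, has a strict
quantization by ergodic actions (Theorem \ref{thm:exist}). The
stabilizer is an arbitrary closed subgroup for which such a structure
exists. As in \cite{EKS}, the product comes from a quasi-Hopf structure.
Here it is the cyclotomic associator of \cite{E,DNTY1}, evaluated in a
representation whose highest weight is of order $1/\hbar$.

In these quantizations, each irreducible representation acquires its
classical multiplicity when $\hbar$ is small enough, but the threshold
may depend on the representation. We prove that this cannot be avoided.
A flat quantization exists if and only if the Lie algebra of $H$ is a
maximal compact subalgebra of $\fl$ (Theorem \ref{thm:flat}). The
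obstruction is a Chern number. On a flat quantization there is a trace
which takes discrete values on equivariant projections, and this forces
the Chern number to vanish. On the other hand, Liouville's theorem on
positive harmonic functions computes it for every Poisson trace
(Proposition \ref{prop:chern}).

Finally, Section \ref{sect:examples} applies these results to spheres
and flag manifolds. We do not discuss the uniqueness of quantizations,
nor the formal problem of \cite{EKS} for noncompact groups.

\section{Poisson homogeneous spaces of compact groups}

In this section, we put the Poisson homogeneous spaces of $K$ in normal
form and compute the Chern number which will obstruct flatness.

\subsection{The Lagrangian subalgebra}

Let $K$ be a compact, connected, simply connected Lie group, with Lie
algebra $\fk$ and complexification $G$. Fix an invariant inner product
$(\ ,\ )$ on $\fk$, extended bilinearly to $\fg=\fk\oplus i\fk$, and an
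orthonormal basis $(x_j)$ of $\fk$. Fix a maximal torus $T$ and positive
roots, and let $G=ANK$ be the Iwasawa decomposition. We write a root as
$iy_\alpha$, with $y_\alpha\in\ft^*$, and set
$\rho=\frac12\sum_{\alpha>0}y_\alpha$. Let $J$ be the skew operator on
$\fk$ which is $0$ on $\ft$ and $\pm i$ on $\fg_{\pm\alpha}$, $\alpha>0$,
and set $J(k)=\Ad_k^{-1}J\Ad_k$. For a function $f$ on $K$, define
$\nabla f$ by $(\nabla f,x)=x^Lf$, where $x^L$ is the left-invariant
vector field.

Let $H\subset K$ be a closed subgroup, $\fh$ its Lie algebra,
$\fm=\fh^\perp$ and $X=K/H$. To an $H$-invariant skew operator $a$ on
$\fm$, extended by zero on $\fh$, we attach
$$
\Pi(k)=a-J(k),\qquad \{f,g\}=(\Pi\nabla f,\nabla g),\qquad
\fl=\fh\oplus\{i\xi+a\xi\mid\xi\in\fm\}.
$$
For $H=1$ and $a=J$, this is the standard Poisson-Lie structure of $K$,
and $\fl$ is the Lie algebra of $AN$. Drinfeld's theorem \cite{Dr} states
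that the Poisson homogeneous structures on $X$ are exactly the brackets
of this form for which $\fl$ is a real Lie subalgebra of $\fg$. We fix
such a structure from now on.

\subsection{Normal form}

The next result is Karolinsky's classification \cite{Ka} (see also
\cite{EL,Lu}). We include a proof, since we need to keep track of all
the components of $H$.

\begin{prop}\label{prop:normal}
After a change of base point, $H$ is contained in a standard Levi subgroup
$K_S$ of $K$, whose Lie algebra $\fk_S=\fz\oplus\fk'$ has center $\fz$,
and the following holds. There are an orthogonal involution $\sigma$ of
$\fk'$, with eigenspaces $\fs$ and $\fp$ for $1$ and $-1$, and an element
$Y\in\fs$, both invariant under $H$, such that
$\fh=(\fz\cap\fh)\oplus\fs_Y$, where $\fs_Y$ is the centralizer of $Y$ in
$\fs$, and
\begin{equation}\label{eq:a}
a=\begin{cases}
\theta &\text{on }\fz\cap\fm,\\
\cot(\ad Y)&\text{on }\fs\ominus\fs_Y,\\
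-\tan(\ad Y)&\text{on }\fp,\\
J&\text{on }\fk\ominus\fk_S,
\end{cases}
\end{equation}
for some skew operator $\theta$ on $\fz\cap\fm$. Thus
$\fl=\Ad(e^{iY})(\fs\oplus i\fp)\oplus\fv\oplus\fn_S$, where
$\fv\subset\fz_\CC$ and $\fn_S$ is the nilradical of the standard
parabolic subalgebra.
\end{prop}

{\em Proof.} Let $x\mapsto\bar x$ be the conjugation with respect to
$\fk$. The map $x\mapsto(x,\bar x)$ identifies $\fl\otimes\CC$ with the
subalgebra of $\fg\oplus\fg$ spanned by the $(x,x)$, $x\in\fh_\CC$, and the
$((a+i)\xi,(a-i)\xi)$, $\xi\in\fm_\CC$. For real $u$, let $\fg_u$ be the
set of $x$ such that $(x,ux)$ lies in this subalgebra, and set
$\fg_\infty=\bar\fg_0$. Then $\fg_1=\fh_\CC$, and the eigenspace of $a$ in
$\fm_\CC$ for the eigenvalue $ic$ is $\fg_u$, with $u=(c-1)/(c+1)$. So
$\fg$ is the Hermitian orthogonal sum of the $\fg_u$. Moreover
$\bar\fg_u=\fg_{1/u}$, and $[\fg_u,\fg_v]\subset\fg_{uv}$ for finite $u,v$.
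In particular, $\fg_0$ is isotropic and is normalized by
$\fg_0^\perp=\oplus_{u\ne\infty}\fg_u$.

The normalizer $\fq$ of $\fg_0$ is therefore an algebraic subalgebra with
$\fq^\perp\subset\fg_0\subset\fq$. Write $\fq=\fr\oplus\fu$, with $\fr$
reductive and $\fu$ the unipotent radical. The form is nondegenerate on
$\fr$, which is conjugate to the complexification of a subalgebra of $\fk$,
and $\fu$ is orthogonal to $\fq$. Hence $\fq^\perp=\fu$. The sum of $\fu$
and a maximal unipotent subalgebra of $\fr$ is then unipotent of dimension
$(\dim\fg-\rk\fr)/2$. It follows that $\rk\fr=\rk\fg$ and that $\fq$ is
parabolic. Changing the base point, we may assume that
$\fq=\fk_{S,\CC}\oplus\fn_S$. Since $H$ normalizes $\fg_0$, it lies in $K_S$.

The isotropic ideal $\fg_0/\fn_S$ of $\fk_{S,\CC}$ is central. So the sum
of the $\fg_u$, $u\neq0,\infty$, is the sum of $\fk'_\CC$ and a subspace of
$\fz_\CC$. The operator $U$ equal to $u$ on $\fg_u$ is an automorphism of
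this Lie algebra, so it preserves both summands. On $\fk'_\CC$ it is
Hermitian and $\bar U=U^{-1}$. Its polar decomposition is therefore
$U=\sigma e^{-2i\ad Y}$, with $\sigma$ an orthogonal involution of $\fk'$
and $\sigma Y=Y$, and both factors commute with $H$. Formula
(\ref{eq:a}) follows from $a=i(1+U)/(1-U)$. \hfill\qed\medskip

Let $\Gamma_0$ be the connected subgroup with Lie algebra $\fs$, and set
$$
\Gamma=H\Gamma_0,\qquad \Omega=\Ad(\Gamma_0)Y\subset\fs .
$$
The group $\Gamma$ is compact. The centralizer of $Y$ in $\Gamma_0$ is
connected, so it lies in $H$, and $\Omega=\Gamma/H$. We call a subalgebra
of $\fg$ {\it compact} if it generates a relatively compact subgroup of $G$.

\begin{lemma}\label{lemma:max}
The orbit $\Omega$ is a point if and only if $\fh$ is a maximal compact
subalgebra of $\fl$.
\end{lemma}

{\em Proof.} The subalgebra $\Ad(e^{iY})\fs\oplus(\fz\cap\fh)$ of $\fl$ is
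compact and contains $\fh$, with equality exactly when $\fs_Y=\fs$. It has
maximal dimension among compact subalgebras of $\fl$. Indeed, such a
subalgebra meets $\fn_S$ trivially, its projection to
$\Ad(e^{iY})(\fs\oplus i\fp)$ has dimension at most $\dim\fs$, and its
projection to $\fv$ lies in $\fv\cap\fz=\fz\cap\fh$. \hfill\qed\medskip

\subsection{Poisson traces}

A {\it Poisson trace} is a probability measure $\nu$ on $X$ such that
$\int\{f,g\}\,d\nu=0$ for all smooth $f,g$. We view it as a right
$H$-invariant measure on $K$. For a skew operator $b$ on $\fk$, set
$\pa b=\frac12\sum_j[x_j,bx_j]$, so that
$(\pa b,x)=-\frac12\Tr(\ad x\circ b)$.

\begin{prop}\label{prop:chern}
For any Poisson trace $\nu$, the vector $\int\pa\Pi\,d\nu$ lies in $\fh$, and
$$
\int(\pa\Pi,Y)\,d\nu=-\tfrac12\dim\Omega .
$$
\end{prop}

{\em Proof.} To a $1$-form $\omega$ on $K$, attach the function
$\frac12\sum_jd\omega(x_j^L,(\Pi x_j)^L)$. For $\omega=f\,dg$, with $f,g$
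functions on $X$, it is $\{f,g\}$. So its integral vanishes for any form
pulled back from $X$. Averaging over $H$, we see that this remains true
for $\omega=F\cdot(\xi,k^{-1}dk)$, where $F\in C^\infty(K)$ and $\xi\in\fm$.
This gives
\begin{equation}\label{eq:trace}
\int\big((\Pi\xi)^LF+(\pa\Pi,\xi)F\big)\,d\nu=0 .
\end{equation}
The case $F=1$ is the first assertion.

We now turn $\nu$ into a function on $G/K$. The group $G$ acts on the right
on $K=AN\backslash G$. The vector field of $i\xi+\eta$, for
$\xi,\eta\in\fk$, is $(\eta-J(k)\xi)^L$. Since $x^LJ(k)=[J(k),\ad x]$, its
divergence for the Haar measure is $-2(\pa J(k),\xi)$. Let $\delta(k,g)$ be
the Jacobian of $g$ at $k$, and set
$$
u(g)=\int\delta(k,g)^{1/2}\,d\nu(k).
$$
The function $\delta(k,\cdot)$ is the Poisson kernel of $G/K$, whose
restricted roots have multiplicity $2$. Hence $u$ is a positive function on
$G/K$ with $u(1)=1$, and it is an eigenfunction of the Laplacian with
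eigenvalue $-|2\rho|^2$. The cocycle identity for $\delta$ and
(\ref{eq:trace}) give
\begin{equation}\label{eq:du}
\frac{d}{d\epsilon}\Big|_0u(e^{\epsilon(i\xi+a\xi)}g)=-(\pa a,\xi)u(g),\qquad
\frac{d}{d\epsilon}\Big|_0u(e^{i\epsilon Y})=-\int(\pa J(k),Y)\,d\nu ,
\end{equation}
for $\xi\in\fm$. Also, $u$ is left $H$-invariant. So $\fl$ acts on $u$ by a
character. This character vanishes on the semisimple algebra
$\Ad(e^{iY})(\fs\oplus i\fp)$. It vanishes on $\fn_S$ too, because $a$
commutes with the center of $K_S$, so that $\pa a\in\fk_S$. Therefore
$u_1(g)=u(e^{iY}g)$ is left invariant under the connected unimodular group
$L_1$ with Lie algebra $\fs\oplus i\fp\oplus\fn_S$.

Let $\ft_\fs$ be a maximal abelian subalgebra of $\fs$. Its centralizer in
$\fk'$ is a Cartan subalgebra, so a generic element of $\ft_\fs$ defines a
$\sigma$-stable positive system of $\fk'_\CC$, with nilradical $\fn'$ and
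half-sum $\rho'$. Let $\prod_\fs$ and $\prod_\fp$ denote products over the
weights $iy$ of $\ft_\fs$ in $\fn'\cap\fs_\CC$ and $\fn'\cap\fp_\CC$, counted
with multiplicities. For $\eta\in\ft_\fs$, set
$$
D(\eta)=\prod\nolimits_\fs\sinh y(\eta)\prod\nolimits_\fp\cosh y(\eta)
=\mathrm{const}\cdot e^{2\rho'(\eta)}\det(1-\sigma e^{2i\ad\eta}\,|\,\fn').
$$
This determinant is a Lefschetz number on the homology of $\fn'$. By
Kostant's theorem \cite{Ko}, that homology is a sum of lines, of distinct
weights $\rho'-\rho''$ with $\rho''$ in the Weyl orbit of $\rho'$. Only the
lines fixed by $\sigma$ contribute. So $D$ is a linear combination of
exponentials $e^{2\rho''}$, with $\rho''\in\ft_\fs^*$ of length $|\rho'|$.
Since $|\rho|^2=|\rho'|^2+|\rho_{|\fz}|^2$, the function
$D(\eta)e^{2\rho(\zeta)}$ on $\ft_\fs\oplus\fz$ is an eigenfunction of the
Euclidean Laplacian with eigenvalue $|2\rho|^2$.

Consider the flat formed by the points $gK$, where $g=e^{i(\eta+\zeta)}$,
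$\eta\in\ft_\fs$, $\zeta\in\fz$. Applying $\Ad g^{-1}$ to $\fs$, $i\fp$ and
$\fn_S$, we see that for regular $\eta$ the $L_1$-orbit of $gK$ is orthogonal
to the flat, of complementary dimension, and that its volume density is
$(D(\eta)e^{2\rho(\zeta)})^2$. The radial part of the Laplacian
\cite[Ch.~II, \S3]{Hel} is thus the Euclidean Laplacian conjugated by
$De^{2\rho}$, minus $|2\rho|^2$. It follows that
$D(\eta)e^{2\rho(\zeta)}u_1(e^{i(\eta+\zeta)})$ is harmonic.

The quotient $j=D/\prod_\fs y$ extends to a smooth, positive,
$\Gamma_0$-invariant function on $\fs$. On invariant functions, the Laplacian
of $\fs$ is that of $\ft_\fs$ conjugated by $\prod_\fs y$. So
$j(\eta)e^{2\rho(\zeta)}u_1(e^{i(\eta+\zeta)})$ is a positive harmonic function
on the Euclidean space $\fs\oplus\fz$. By Liouville's theorem it is constant.
Hence $u(e^{i\epsilon Y})=j(Y)/j((1-\epsilon)Y)$, and (\ref{eq:du}) becomes
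$$
-\int(\pa J(k),Y)\,d\nu=\sum\nolimits_\fs(y\coth y-1)+\sum\nolimits_\fp y\tanh y ,
$$
where the sums run over the eigenvalues $iy$ of $\ad Y$ with $y>0$. On the
other hand, (\ref{eq:a}) gives
$(\pa a,Y)=-\sum_\fs y\coth y-\sum_\fp y\tanh y$, because $\ad Y$ has trace zero
on $\fn_S$. Adding the two equalities, we get
$-\sum_\fs1=-\frac12\dim\Omega$. \hfill\qed

\section{Quantization of $K/H$}

In this section, we define quantizations by ergodic actions, and we
construct one for each Poisson homogeneous space.

\subsection{Definition of quantization}

\subsubsection*{Conventions}
For $\hbar>0$, let $K_\hbar$ be the Drinfeld-Jimbo compact quantum group with
parameters $q_\alpha=e^{\hbar|y_\alpha|^2/2}$, and let $K_0=K$. It is
coamenable and has the fusion rules of $K$ (see \cite{NT3}). Following
\cite{NT1}, we realize its irreducible representations on the Hilbert spaces
$V_\la$ of those of $K$, continuously in $\hbar\ge0$. The unitary
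decompositions of the tensor products $V\otimes_\hbar V'$ can then be chosen
continuous as well.

Set $t=-\sum_jx_j\otimes x_j$, and let $t_S,t',t_\fs,t_\fp$ be the analogous
tensors for $\fk_S,\fk',\fs,\fp$. For an operator $b$ on $\fk$, we write $bt$
for $(b\otimes1)t$. If $b$ is skew, then $bt$, acting by left-invariant
vector fields, maps $f\otimes g$ to $(b\nabla f,\nabla g)$. In any pair of
representations, the $R$-matrix of $K_\hbar$ is
\begin{equation}\label{eq:R}
R=1+\hbar(t+iJt)+o(\hbar).
\end{equation}

An action of $K_\hbar$ on a unital $C^*$-algebra is {\it ergodic} if only the
scalars are invariant. It then has a unique invariant state $\varphi$, and a
dense $*$-subalgebra $\cA=\oplus_\la V_\la^*\otimes M_\la$, with
finite-dimensional multiplicity spaces $M_\la$. By coamenability, $\varphi$ is
faithful and the norm of $\cA$ dominates every $C^*$-seminorm (see \cite{Li}).
We call $\cA$ an {\it ergodic $K_\hbar$-algebra}. The classical example is
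$\cO(X)=\oplus_\la V_\la^*\otimes V_\la^H$, where $\xi\otimes v$ is the function
$k\mapsto\xi(kv)$.

\begin{defin}\label{defin:quant}
Let $I\subset(0,\infty)$ accumulate at $0$. A {\em quantization} of $X$ is a
family of ergodic $K_\hbar$-algebras $\cA_\hbar$, $\hbar\in I$, with linear maps
$Q_\hbar=\oplus_\la\mathrm{id}\otimes Q_{\hbar,\la}:\cO(X)\to\cA_\hbar$, such that

1) for each $\la$, the map $Q_{\hbar,\la}:V_\la^H\to M_\la$ is bijective for
small $\hbar$,

2) for $f,g\in\cO(X)$, as $\hbar\to0$, we have $\|Q_\hbar f\|\to\|f\|_\infty$ and
$$
\|(Q_\hbar f)^*-Q_\hbar\bar f\|\to0,\qquad
\|Q_\hbar f\,Q_\hbar g-Q_\hbar(fg)\|\to0,
$$

3) for $f,g\in\cO(X)$, we have
$\|(i\hbar)^{-1}[Q_\hbar f,Q_\hbar g]-Q_\hbar\{f,g\}\|\to0$.

\noindent It is {\em flat} if $\dim M_\la=\dim V_\la^H$ for all $\la$ and all
$\hbar\in I$.
\end{defin}

Conditions 2 and 3 are the usual axioms of strict quantization \cite{Ri,La}.
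We write $a_\hbar\to f$ if $\|a_\hbar-Q_\hbar f\|\to0$. If the $a_\hbar$ stay in a
fixed finite sum of isotypic components, this means that
$a_\hbar=Q_\hbar f_\hbar$ with $f_\hbar\to f$ in a finite-dimensional space.
By bilinearity, conditions 2 and 3 extend to such families. In particular, the
definition does not depend on the continuous realization of the $V_\la$.

\subsection{Large representations of $\fs$}\label{sect:W}

Choose $\ft_\fs$ containing $Y$. Every component of $H$ contains an element
normalizing $\ft_\fs$. So the $H$-fixed vectors of $\fs$ are the vectors of
$\ft_\fs$ fixed by a finite group, which preserves the weight lattice of
$[\fs,\fs]$. We can therefore choose an $H$-fixed vector
$\Lambda=\Lambda(\hbar)\in\ft_\fs$, integral on $[\fs,\fs]$, with
$\Lambda-Y/\hbar$ bounded. If $\Omega$ is a point, we take $\Lambda=Y/\hbar$.

Let $W=W(\hbar)$ be the irreducible unitary $\fs$-module with a unit extremal
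vector $w$ such that $\langle w,xw\rangle=i(\Lambda,x)$. The group $\Gamma$
preserves the class of $W$, so it acts on $\End W$. The subgroup $H$ fixes the
projection onto $w$, since $\CC w$ is the top eigenspace of $-i\Lambda$. For a
$\Gamma$-module $V$, set
$$
M(V)=(\End W\otimes V)^\Gamma .
$$

Let $\cB$ be the $C^*$-algebra of bounded families in $\End W(\hbar)$,
$0<\hbar\le1$, modulo those which tend to $0$ with $\hbar$. For $x\in\fs$, set
$\hat x=-i\hbar x\in\End W$. The following is a form of Berezin quantization
(see \cite{La}).

\begin{lemma}\label{lemma:berezin}
a) There is a unital $*$-homomorphism $C(\Omega)\to\cB$ mapping $(\,\cdot\,,x)$
to $\hat x$. The vector state of $w$ converges to the evaluation at $Y$.

For $v\in V^H$, write $v_\hbar\lto v$ if the class of the family $v_\hbar$ in
$\cB\otimes V$ is the image of the function $\Ad_\gamma Y\mapsto\gamma v$.

b) We have $\dim M(V)\le\dim V^H$. There are linear maps $Q:V^H\to M(V)$,
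bijective for small $\hbar$, such that $Qv\lto v$ and
\begin{equation}\label{eq:kks}
\hbar^{-1}[(Qv)_{01},(Qv')_{02}]\lto i\big((\ad Y)^{-1}t_\fs\big)(v\otimes v').
\end{equation}
Here the index $0$ refers to $W$, and $(\ad Y)^{-1}$ is zero on $\fs_Y$.
\end{lemma}

{\em Proof.} The $\hat x$ are bounded and self-adjoint, and
$[\hat x,\hat x']=-i\hbar\widehat{[x,x']}$. So they generate a commutative
subalgebra of $\cB$, with spectrum in $\fs$. The weights of $W$ lie in the convex
hull of the orbit of $\Lambda$, so this spectrum lies in the convex hull of
$\Omega$. The Casimir element, multiplied by $\hbar^2$, tends to $|Y|^2$, so the
spectrum lies in the sphere of radius $|Y|$. Hence it lies in $\Omega$. Any limit
of the states of $w$ is a probability measure on $\Omega$ with barycenter $Y$,
hence is the evaluation at $Y$. This proves a.

The map $M(V)\to V^H$, $v\mapsto\langle w,vw\rangle$, is injective, because the
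$\Gamma_0$-translates of the projection onto $w$ span $\End W$. To define $Q$,
extend $\Ad_\gamma Y\mapsto\gamma v$ to an equivariant polynomial map $f_v$ on
$\fs$, linearly in $v$, and substitute the $\hat x$ for the coordinates in
symmetric order. Then $Qv\lto v$. So $\langle w,(Qv)w\rangle\to v$, and $Q$ is
bijective for small $\hbar$. The left side of (\ref{eq:kks}) is represented by
a function whose value at $Y$ is $-i(Y,[df_v,df_{v'}])$. Formula (\ref{eq:kks})
follows from $df_v([x,Y])=xv$. \hfill\qed

\subsection{The twist and the associator}

We use two known results. Set $\kappa=\hbar/(\pi i)$.

The first is the theorem of Kazhdan and Lusztig, in the continuous unitary form
of \cite[\S2]{NT1}, applied to the simple factors of $\fk'$. It identifies the
unitary representations of the quantum subgroup $K_{S,\hbar}\subset K_\hbar$ with
those of $K_S$. It also gives a unitary twist $F$, continuous in $\hbar$ and equal
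to $1$ at $\hbar=0$, such that
\begin{equation}\label{eq:F}
\Delta_\hbar=F\Delta F^{-1},\qquad R_S=F_{21}e^{\hbar t_S}F^{-1}.
\end{equation}
The coboundary of $F$ is the KZ associator
$\Phi=\Phi_{KZ}(\kappa t'_{12},\kappa t'_{23})$, and the $R$-matrix of
$K_{S,\hbar}$ is $R_S=1+\hbar(t_S+iJt_S)+o(\hbar)$. We choose the realizations of
the $V_\la$ so that their restrictions to $K_{S,\hbar}$ and $K_S$ correspond.
This amounts to a conjugation by unitaries depending continuously on $\hbar$.

The second is due to Enriquez \cite{E}, and to \cite{DNTY1} in the unitary
setting. Let $U$ be a finite-dimensional unitary $\fs$-module and let $V,V'$ be
unitary $K_S$-modules. On $U\otimes V\otimes V'$, consider the equation
\begin{equation}\label{eq:kz}
\frac{dH}{dz}=\Big(\frac Bz+\kappa\frac{(t_\fs-t_\fp)_{12}}{z+1}
+\kappa\frac{t'_{12}}{z-1}\Big)H,\qquad
B=\kappa\big(2(t_\fs)_{01}+(C_\fs)_1\big),
\end{equation}
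where $C_\fs$ is the Casimir element of $\fs$. Let $H_0\sim z^B$ and
$H_1\sim(1-z)^{\kappa t'_{12}}$ be its normalized solutions at $0$ and $1$. Then
$\Psi=H_1^{-1}H_0$ is unitary and normalized, and satisfies
$$
\Phi_{1,2,3}\Psi_{0,12,3}\Psi_{0,1,2}=\Psi_{0,1,23}\Psi_{01,2,3}.
$$

\begin{lemma}\label{lemma:psi}
For $U=W(\hbar)$ and fixed $V,V'$, we have $\Psi=1+O(\hbar)$ and
$$
\hbar^{-1}(\Psi_{012}-\Psi_{021})\lto
i\big(\cot(\ad Y)-(\ad Y)^{-1}\big)t_\fs-i\tan(\ad Y)\,t_\fp ,
$$
where the first operator is understood to be zero on $\fs_Y$.
\end{lemma}

{\em Proof.} The operator $B$ is skew-Hermitian and bounded uniformly in $\hbar$,
and $B\lto-\frac2\pi Y_1$. The unitary
$H_2(z)=(1-z)^{-\kappa t'}z^{-B}H_0(z)$ has limits $1$ at $z=0$ and $\Psi$ at
$z=1$. It satisfies
$dH_2/dz=\kappa(1-z)^{-\kappa t'}E(z)(1-z)^{\kappa t'}H_2$, where
$$
E(z)=\frac{z^{-B}(t_\fs-t_\fp)z^B}{z+1}+\frac{z^{-B}t'z^B-t'}{z-1}.
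$$
Now $E(z)$ is bounded uniformly in $z$ and $\hbar$, and $\log(1-z)$ is integrable.
So $\Psi=1+\kappa\int_0^1E(z)\,dz+O(\hbar^2)$.

Set $b=-\frac2\pi\ad Y$. Then $z^{-B}t_\fs z^B\lto z^{-b}t_\fs$, and the same holds
for $t_\fp$. Exchanging the legs $1$ and $2$ replaces $b$ by $-b$. Thus the
coefficients of $t_\fs$ and $t_\fp$ in the limit of
$\kappa^{-1}(\Psi_{012}-\Psi_{021})$ are
\begin{align*}
\int_0^1(z^{-b}-z^b)\frac{2z\,dz}{z^2-1}
&=\psi(1-\tfrac b2)-\psi(1+\tfrac b2)=\pi\cot\frac{\pi b}2-\frac2b,\\
\int_0^1(z^{-b}-z^b)\frac{2\,dz}{z^2-1}
&=\psi(\tfrac12-\tfrac b2)-\psi(\tfrac12+\tfrac b2)=-\pi\tan\frac{\pi b}2,
\end{align*}
where $\psi$ is the digamma function. Multiplying by $\kappa/\hbar$ gives the
result. \hfill\qed

\subsection{Quantization of $(X,\{\ ,\ \})$}

\begin{thm}\label{thm:exist}
Every Poisson homogeneous space $X$ of $K$ has a quantization, defined for all
$\hbar>0$, whose multiplicities never exceed those of $\cO(X)$. If $\fh$ is a
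maximal compact subalgebra of $\fl$, then this quantization is flat, the maps
$Q_\hbar$ are bijective, and the completions of the $\cA_\hbar$ form a continuous
field of $C^*$-algebras over $[0,\infty)$, with fibre $C(X)$ at $0$.
\end{thm}

{\em Proof.} Let us first construct $\cA_\hbar$. Let $\widetilde\Gamma$ be the
compact group of pairs formed by an element of $\Gamma$ and a unitary of $W$
implementing its action on $\End W$. The map $x\mapsto(x,x_{|W})$ embeds $\fs$ as
an ideal of its Lie algebra. So $\Psi$ is defined when $U$ is a unitary
$\widetilde\Gamma$-module. It is natural in $U$, and it commutes with
$\widetilde\Gamma$, because $\Gamma$ preserves $\fs$ and $\fp$. Extend $\theta$ by
zero and set $\Theta=\exp(i\hbar\,\theta t/2)$. This is a unitary bicharacter of the
weights of the center of $K_S$, and it commutes with $\Phi$ and $\Psi$. Therefore
$$
F_{12}\Theta_{12}\Psi:(U\otimes V)\otimes V'\to U\otimes(V\otimes_\hbar V')
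$$
makes $\Rep\widetilde\Gamma$ a right module $C^*$-category over
$\Rep K_{S,\hbar}$, and by restriction over $\Rep K_\hbar$. The object $W$ is
simple, and $\Hom(W,W\otimes V)=M(V)$.

The duality theorem of \cite{DY,N} attaches to these data an ergodic
$K_\hbar$-algebra $\cA_\hbar=\oplus_\la V_\la^*\otimes M(V_\la)$, described as
follows. It is spanned by bilinear symbols $[\xi,v]$, $\xi\in V^*$, $v\in M(V)$,
with $[\xi c,v]=[\xi,cv]$ for any intertwiner $c$. The product is
\begin{equation}\label{eq:product}
[\xi,v][\xi',v']=[\xi\otimes\xi',v\bullet v'],\qquad
v\bullet v'=F_{12}\Theta_{12}\Psi_{012}\,v_{01}v'_{02}.
\end{equation}
If $(e^l)$ is dual to an orthonormal basis of $V$, then
\begin{equation}\label{eq:unitary}
\sum\nolimits_l[e^l,v]^*[e^l,v']=v^*v'\in\CC .
\end{equation}
We set $Q_\hbar(\xi\otimes v)=[\xi,Qv]$. Lemma \ref{lemma:berezin} gives condition 1
and the bound on the multiplicities.

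Let us prove condition 2. By (\ref{eq:unitary}), $\|[e^l,v]\|\le\|v\|$. So it is
enough to prove convergence of coefficients in order to get convergence in norm.
Since $F,\Theta,\Psi$ tend to $1$, we have $Qv\bullet Qv'\lto v\otimes v'$. As the
decompositions of tensor products are continuous, $Q_\hbar f\,Q_\hbar g\to fg$. In
particular $\varphi(Q_\hbar f\,Q_\hbar g)\to\int fg$, where the integral is for the
invariant probability measure. Next, $(Qv)^*Qv'\to\langle v,v'\rangle$. By
(\ref{eq:unitary}) and the orthogonality relations, this implies
$\varphi((Q_\hbar f)^*Q_\hbar g)\to\int\bar fg$. The element $(Q_\hbar f)^*$ stays in a
fixed finite sum of isotypic components, and the pairing $\int fg$ is nondegenerate.
So $(Q_\hbar f)^*\to\bar f$.

It follows that along any ultrafilter converging to $0$, the limit of
$\|Q_\hbar f\|$ is a $C^*$-seminorm on $\cO(X)$ for which $\int$ is continuous. It is
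at most $\|f\|_\infty$, as is any $C^*$-seminorm. It is at least
$(\int|f|^{2n})^{1/2n}$ for every $n$. Hence it equals $\|f\|_\infty$.

Let us prove condition 3. Let $f=\xi\otimes v$ and $g=\xi'\otimes v'$, and set
$\tilde v=Qv$, $\tilde v'=Qv'$. The composition of $R$ with the flip is an
intertwiner. Therefore
\begin{equation}\label{eq:comm}
[Q_\hbar f,Q_\hbar g]=[(\xi\otimes\xi')(1-R),\tilde v\bullet\tilde v']
+[(\xi\otimes\xi')R,\,\tilde v\bullet\tilde v'-R^{-1}(\tilde v'\bullet\tilde v)_{21}].
\end{equation}
By (\ref{eq:R}) and (\ref{eq:F}),
$$
R^{-1}F_{21}=R^{-1}R_SFe^{-\hbar t_S}=F\big(1-\hbar(t+iJ(t-t_S))+o(\hbar)\big).
$$
Note that only the continuity of $F$ is used here. We also have
$\hbar^{-1}(\Theta-\Theta_{21})\to i\theta t$. Let us combine these formulas with
(\ref{eq:kks}) and Lemma \ref{lemma:psi}. The two terms in $(\ad Y)^{-1}$ cancel,
and the remaining terms are those of (\ref{eq:a}). We obtain
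$$
\hbar^{-1}\big(\tilde v\bullet\tilde v'-R^{-1}(\tilde v'\bullet\tilde v)_{21}\big)
\lto(t+iat)(v\otimes v').
$$
So (\ref{eq:comm}), divided by $\hbar$, converges to the function
$$
k\mapsto(\xi\otimes\xi')\Big(\big((k\otimes k)(t+iat)-(t+iJt)(k\otimes k)\big)
(v\otimes v')\Big).
$$
Since $t$ is invariant, this function is $i((a-J(k))\nabla f,\nabla g)=i\{f,g\}$.

Finally, assume that $\fh$ is maximal compact in $\fl$. By Lemma \ref{lemma:max},
$\Omega$ is a point. Then $\Gamma=H$, the module $W$ is one-dimensional,
$M(V)=V^H$, and we may take $Q$ to be the identity. The operator $B$ equals
$-\frac2\pi Y_1+\kappa(C_\fs)_1$, so (\ref{eq:product}) is continuous in
$\hbar\geq0$. The proof of condition 2 now applies at any $\hbar_0\ge0$, since
$\varphi$ is faithful on $\cA_{\hbar_0}$ and the norm of $\cA_{\hbar_0}$ dominates all
$C^*$-seminorms. This gives the continuous field. \hfill\qed\medskip

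\begin{remark}
Formula (\ref{eq:product}) is an analogue of the twisted product of invariant
forms in \cite[Theorem 2.1]{EKS}, with coefficients in $\End W$. The passage from
an associator to a dynamical $r$-matrix by rescaling one leg goes back, in the
formal setting, to Enriquez and Etingof \cite{EE}. For Hermitian symmetric spaces
and one-dimensional $W$, the formal classical limit of $\Psi$ is studied in
\cite{DNTY2}.
\end{remark}

\section{Flat quantizations}

In this section, we prove the converse of the second part of Theorem
\ref{thm:exist}.

\begin{thm}\label{thm:flat}
A Poisson homogeneous space $X=K/H$ has a flat quantization if and only if $\fh$
is a maximal compact subalgebra of $\fl$.
\end{thm}

Thus, if $\fh$ is not maximal compact, flatness cannot be achieved even along a
sequence of values of $\hbar$.

Let $\cA$ be an ergodic $K_\hbar$-algebra and $V$ a unitary representation. The
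equivariant endomorphisms of the right $\cA$-module $V\otimes\cA$ are the fixed
points of an action of $K_\hbar$ on $\End V\otimes\cA$. For $\cA=\cO(X)$, they are
the functions such that $P(gk)=gP(k)g^{-1}$. They form a finite-dimensional
$C^*$-algebra, whose projections we call {\it invariant}. We denote by
$\Tr P\in\cA$ the ordinary matrix trace of $P$.

\subsection{Integrality of a trace}

\begin{prop}\label{prop:integral}
There is an integer $d\ge1$, depending only on $K$ and $H$, with the following
property. If $\hbar>0$ and $\cA$ is an ergodic $K_\hbar$-algebra with
$\dim M_\la=\dim V_\la^H$ for all $\la$, then $\cA$ has a tracial state $\tau$ such
that $\tau(\Tr P)\in d^{-1}\ZZ$ for every invariant projection $P$.
\end{prop}

{\em Proof.} Let $\cE=P(V\otimes\cA)$, and let $n(\la)$ be the multiplicity of
$V_\la^*$ in $\cE$. We extend $n$ to a linear form on the span of the characters
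$\chi_\la$ of $K$. The modules $\cE$ form a semisimple category \cite{DY}, so
$\langle\cE,\cE'\rangle=\dim\Hom(\cE,\cE')$ is a positive definite form on its
Grothendieck group. We have $\langle V_\la^*\otimes\cA,\cE\rangle=n(\la)$ and, by
hypothesis,
$\langle V_\la^*\otimes\cA,V_{\la'}^*\otimes\cA\rangle=\int_H\chi_\la\bar\chi_{\la'}$.
By the Cauchy-Schwarz inequality, there is $f\in L^2(H)$ such that
$n(\chi)=\int_H\chi f$. Let $\cW$ be the Weyl group of $K$, and let $\mu$ be the
$\cW$-invariant measure on $T$ with the same image as $f\,dh$ in the space of
conjugacy classes of $K$. Sums over $\cW$-orbits of weights are virtual characters,
so the Fourier coefficients of $\mu$ lie in $|\cW|^{-1}\ZZ$.

We may assume that $T$ contains a maximal torus $T_H$ of $H$. By Weyl's integration
formula, the contribution of the identity component of $H$ to $\mu$ is the sum of a
measure $p\,dt$, $p\in L^1(T_H)$, and its transforms on the other $\cW$-conjugates
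of $T_H$. By the theory of Cartan subgroups \cite[IV.4]{BD}, the contribution of the
other components is carried by finitely many torsion cosets of subtori of $T$. These
cosets depend only on $H$, have dimension at most $\dim T_H$, and do not contain $1$.

Let us show that $p$ is a trigonometric polynomial, with rational coefficients whose
denominators are bounded in terms of $H$. Let $C$ be one of the above cosets, or a
conjugate of $T_H$ other than $T_H$. If the closed subgroup generated by $C$ does not
contain $T_H$, choose a character $e^\gamma$ of $T$ which is trivial on $C$ and not
on $T_H$, and set $b_C=1-e^\gamma$. Otherwise $C$ is a nontrivial coset of $T_H$. We
then choose $e^\gamma$ trivial on $T_H$ and equal on $C$ to a root of unity of order
$r>1$, and set $b_C=1+e^\gamma+\cdots+e^{(r-1)\gamma}$. The product $b$ of the $b_C$
satisfies $b\mu=bp\,dt$. So the Fourier coefficients of $bp$ lie in $|\cW|^{-1}\ZZ$.
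They tend to zero by the Riemann-Lebesgue lemma, hence $bp$ is a trigonometric
polynomial. Now if $p_1$ is integrable and $(1-e^\gamma)p_1$ is a trigonometric
polynomial, this polynomial must vanish on the kernel of $e^\gamma$. It is then
divisible by $1-e^\gamma$, and the division introduces no denominators. On $T_H$, the
function $b$ is a product of such factors and of positive integers, so the claim
follows.

For the rest of the proof, norms are taken with respect to the negative of the
Killing form. Set
$$
Z_\cE(s)=\sum\nolimits_\la n(\la)\dim V_\la\,e^{-s|\la+\rho|^2}=\int k_s\,d\mu,\qquad
k_s=\sum\nolimits_\la\dim V_\la\,e^{-s|\la+\rho|^2}\chi_\la .
$$
As $s\to0$, the heat kernel $k_s$ is $O(s^\infty)$ outside any neighborhood of $1$.
Near $1$ we have (see \cite{U})
$$
k_s(e^x)=c\,s^{-\dim K/2}e^{-|x|^2/4s}j_K(x)+O(s^\infty),\qquad
j_K=\prod_{\alpha>0}\frac{y_\alpha/2}{\sin(y_\alpha/2)} .
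$$
Hence there is an asymptotic expansion
$$
Z_\cE(s)\sim c'\,s^{(\dim T_H-\dim K)/2}\sum\nolimits_la_l(\cE)s^l,\qquad
a_l(\cE)=\frac1{l!}\,\triangle^l(pj_K)(0).
$$
Here $\triangle$ is the Laplacian of the Lie algebra of $T_H$, and $c'>0$ depends only
on $H$. The Killing form is rational on the cocharacter lattice. So $a_l(\cE)$ is
rational, with denominator bounded in terms of $l$ and $H$. The function $Z=Z_\cA$ is
the same as for $\cO(X)$, and is bounded below for small $s$. Let $a_{l_0}(\cA)$ be its
first nonzero coefficient. Note that $Z(s/2)=O(Z(s))$.

Let $\cH$ be the GNS space of $\varphi$, and let $L$ act on its $\la$-isotypic
component by $|\la+\rho|^2$, so that $Z(s)=\Tr e^{-sL}$. Multiplication by $x\in\cA$
changes $\la$ by a bounded amount. If $\la-\la'$ is bounded, then
$$
|e^{-s|\la+\rho|^2}-e^{-s|\la'+\rho|^2}|=O\big(\sqrt s\,e^{-s|\la+\rho|^2/2}\big).
$$
So the trace norm of $[x,e^{-sL}]$ is $O(\sqrt s\,Z(s/2))=o(Z(s))$. Any weak limit
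point $\tau$ of the states $\Tr(\,\cdot\,e^{-sL})/Z(s)$, as $s\to0$, is therefore
tracial.

Let $L'$ be the analogue of $L$ for the representation $V\otimes\cH$. It commutes with
$1\otimes L$, and the same estimate shows that the trace norm of
$e^{-sL'}-1\otimes e^{-sL}$ is $o(Z(s))$. Since the trace of $Pe^{-sL'}$ is
$Z_\cE(s)$, the ratio $Z_\cE(s)/Z(s)$ is bounded, and $\tau(\Tr P)$ is one of its limit
points. It follows that $a_l(\cE)=0$ for $l<l_0$, and that
$\tau(\Tr P)=a_{l_0}(\cE)/a_{l_0}(\cA)$. The denominator of this number is bounded in
terms of $H$. \hfill\qed\medskip

\begin{remark}
The step which uses integral Fourier coefficients is in the spirit of Helson's theorem
on idempotent measures \cite{Hs}. The trace $\tau$ is obtained by the usual F\o lner
construction.
\end{remark}

\subsection{Line bundles to first order}

The next statement is the first term of an index formula. We prove it directly, because
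Definition \ref{defin:quant} gives no asymptotic expansion of the product.

\begin{prop}\label{prop:index}
Let $(\cA_\hbar,Q_\hbar)$ be any quantization of $X$. Let $\chi\in\fh$ be such that
$i(\chi,\cdot)$ is the differential of a character of $H$. For small $\hbar$, there are
invariant projections $P_\hbar$ such that
$$
\hbar^{-1}(\Tr P_\hbar-1)\to-(\pa\Pi,\chi')
$$
for some $H$-fixed vector $\chi'\in\chi+\fm$.
\end{prop}

{\em Proof.} Choose a unitary $K$-module $V$, with a unit vector $v_0$ on which $H$ acts
by the given character. Define $\chi'\in\fk$ by $\langle v_0,xv_0\rangle=i(\chi',x)$.
Let $P_0$ be the projection onto $v_0$, and set $P(k)=kP_0k^{-1}$. Average $Q_\hbar P$
over $K_\hbar$. Since the representations and the Haar state vary continuously, the
result is an invariant element converging to $P$. A spectral projection of its
self-adjoint part is an invariant projection $P_\hbar\to P$. Its entries stay in a fixed
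finite sum of isotypic components.

In $\End(V\otimes V)\otimes\cA_\hbar$, let $P_1,P_2$ be the two copies of $P_\hbar$, and
let $e_\pm$ be the symmetrizer and antisymmetrizer of $V\otimes V$. Set $C=[P_1,P_2]$.
By condition 3,
$$
(i\hbar)^{-1}C\to\sum\nolimits_jx_j^LP\otimes(\Pi x_j)^LP .
$$
Set $E=e_-P_1P_2e_-$. Since $P$ has rank one, $\|E\|\to0$. Conjugation by the flip
shows that $e_-P_1P_2e_+=\frac12e_-Ce_+=O(\hbar)$, and similarly
$e_+P_1P_2e_-=O(\hbar)$. Hence
$$
E^2=e_-(P_1P_2)^2e_-+O(\hbar^2)=E-e_-P_1CP_2e_-+O(\hbar^2).
$$
It follows that $E=e_-P_1CP_2e_-+o(\hbar)$. Now $2\Tr E=(\Tr P_\hbar)^2-\Tr P_\hbar$,
and $\Tr P_\hbar\to1$. Since $\Tr(P\,x^LP)=0$, we obtain
$$
(i\hbar)^{-1}(\Tr P_\hbar-1)\to-\sum\nolimits_j\Tr\big(P\cdot x_j^LP\cdot(\Pi x_j)^LP\big).
$$
We have
$$
\Tr(P\cdot x^LP\cdot x'^LP)=\langle v_0,xv_0\rangle\langle v_0,x'v_0\rangle
-\langle v_0,xx'v_0\rangle .
$$
As $\Pi$ is skew, the above limit is $\langle v_0,\pa\Pi\,v_0\rangle=i(\pa\Pi,\chi')$.
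\hfill\qed

\subsection{Proof of Theorem \ref{thm:flat}}

The condition is sufficient by Theorem \ref{thm:exist}. Conversely, let
$(\cA_\hbar,Q_\hbar)$ be a flat quantization, and let $\tau_\hbar$ be the traces of
Proposition \ref{prop:integral}. By condition 2, the forms $\tau_\hbar\circ Q_\hbar$
converge, along a sequence tending to $0$, to a probability measure $\nu$ on $X$. By
condition 3 and the density of $\cO(X)$ in $C^\infty(X)$, this measure is a Poisson trace.

Let $\chi$ and $P_\hbar$ be as in Proposition \ref{prop:index}. The numbers
$\tau_\hbar(\Tr P_\hbar)$ lie in $d^{-1}\ZZ$ and tend to $1$, so they are equal to $1$ for
small $\hbar$. Therefore $\int(\pa\Pi,\chi')\,d\nu=0$. By the first assertion of
Proposition \ref{prop:chern}, we may replace $\chi'$ by $\chi$ in this equality. Since $H$
is compact, the vectors $\chi$ span the space of $H$-fixed vectors of $\fh$, which contains
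$Y$. Hence $\int(\pa\Pi,Y)\,d\nu=0$. The second assertion of Proposition \ref{prop:chern}
gives $\dim\Omega=0$, and we conclude by Lemma \ref{lemma:max}. \hfill\qed

\section{Examples}\label{sect:examples}

\subsection{Spheres}

Let $K=SU(2)$ and $H=T$. Then $a=cJ$ on $\fm$, where $c$ is any real number. For $|c|<1$
we have $\fs=\ft$, and for $|c|=1$ we have $K_S=T$. In both cases $\Omega$ is a point, and
the flat quantizations have the multiplicities of the Podle\'s spheres \cite{Po}. For
$|c|>1$ we have $\sigma=1$ and $\Omega=X$. The algebras of Theorem \ref{thm:exist} then have
finite dimension $(\dim W)^2$, which is of order $\hbar^{-2}$. They cannot be replaced by a
flat family.

\subsection{Stabilizers of maximal rank}

Assume that $H$ contains a maximal torus, so that $\fz\subset\fh$. By (\ref{eq:a}), the
eigenvalues of $a$ of modulus greater than $1$ are exactly those on $\fs\ominus\fs_Y$. Hence
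$X$ has a flat quantization if and only if $\|a\|\le1$. For flag manifolds, this is the
inequality found by Hoshino \cite{Ho}. There, the necessity is proved at fixed $q$, either
in type $A$ under a hypothesis on the whole module category, or in any type for a
particular family of categories. Theorem \ref{thm:flat} concerns $q$ near $1$, holds in all
types, and assumes only the multiplicities of the algebra.

The first intermediate case is $X=SU(3)/T$, with $\fs=\mathfrak u(2)$ and $Y$ not central
in $\fs$. Here $\Omega$ is the fibre of a projection $X\to\CC P^2$. In the quantization of
Theorem \ref{thm:exist}, the functions on this fibre are replaced by the matrix algebra
$\End W$, while the base remains infinite-dimensional. No quantization of this space is flat.

\end{document}
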